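\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\co}{\colon}
\newcommand{\spin}{\mathsf{spin}}
\newcommand{\spinc}{\mathsf{spin}^c}
\newcommand{\MSpin}{\mathsf{MSpin}}
\newcommand{\ko}{\mathsf{ko}}
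\newcommand{\Ahat}{\widehat A}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\TC}{T_{\bC}}
\newcommand{\THH}{T_{\mathbb H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\Res}{Res}

\title[Fibered singularities via pencils and branched covers]
{Positive scalar curvature and fibered singularities\\
via pencils and branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botvinnik and Rosenberg gave index-theoretic criteria for positive scalar
curvature on simply connected spin manifolds with fibered $\bZ/k$- or
$S^1$-singularities. We give a short proof that covers both cases. Blowing up
the base locus of a pencil reduces the circle case to Stolz's theorem on
$\HP^2$-bundles, and also identifies the kernel of the spin$^c$ index. The
cyclic case follows by restricting circle actions, with the help of one family
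of branched covers. The resulting criteria involve a single index each. In
particular, cylindrical and conical metrics exist under the same conditions,
and the mod $k$ index is not an obstruction when the boundary is simply
connected.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Manifolds with fibered singularities}
Botvinnik \cite{Bo} studied metrics of positive scalar curvature
(\emph{psc-metrics}) on spin manifolds with Baas--Sullivan singularities.
Botvinnik and Rosenberg \cite{BR} extended the theory to singularities that are
twisted along the singular stratum. The purpose of this paper is to give a
simpler proof of their main results.

Let $P$ be $\bZ/k$ or $S^1$. A spin manifold with \emph{fibered
$P$-singularities} is a compact spin manifold $M$ together with a free action
of $P$ on $\p M$. We write $p\co\p M\to\beta M$ for the orbit map, and
$M_\Sigma$ for the space obtained from $M$ by collapsing each orbit. Let
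$L\to\beta M$ be the complex line bundle associated to $p$ and to the inclusion
$P\subset U(1)$. If $P=S^1$, then $M_\Sigma=M\cup D(L)$ is a closed manifold,
and we call the disk bundle $D(L)$ the \emph{cap}.

\subsection{Cylindrical and conical metrics}
All metrics are products near boundaries. A metric on $M$ is
\emph{cylindrical} if its restriction to $\p M$ is $P$-invariant. For $P=S^1$,
a metric $g$ on $\beta M$ and a connection form $\theta$ give invariant metrics
\[
g_\varepsilon=p^*g+\varepsilon^2\theta^2
\]
on $\p M$. A \emph{conical} psc-metric is a psc-metric on $M_\Sigma$ which is
cylindrical on $M$ and has the form
\begin{equation}\label{eq:cap}
p^*g+dr^2+f(r)^2\theta^2
\end{equation}
on the cap. Here $g$ is a psc-metric, $f(r)=r$ near $r=0$, and $f$ is constant
near $\p M$. For $P=\bZ/k$ there is no distinction to make, and a psc-metric on
$M$ means a cylindrical one.

\medskip
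\noindent\textbf{Question.} \emph{Which indices decide whether these
psc-metrics exist?}

\subsection{Main results}
We denote by $\alpha\co\Omega^{\spin}_n\to KO_n$ and
$\alpha^c\co\Omega^{\spinc}_n\to KU_n$ the indices of the Dirac operators.
Simply connected spaces are understood to be non-empty and connected.

\subsubsection{The case $P=\bZ/k$}
Suppose that the action preserves the spin structure, that is, lifts to it.
Then $\beta M$ is a spin manifold over $B\bZ/k$. As in the introduction of
\cite{BR}, we apply the assembly map to its $KO$-fundamental class and obtain
$\ind^{\bZ/k}(M)\in KO_{n-1}(\bR[\bZ/k])$.

\begin{thmA}
Let $M^n$, $n\ge6$, be a spin manifold with fibered $\bZ/k$-singularities.
Suppose that $M$ and $\p M$ are simply connected and that the action preserves
the spin structure. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ admits a psc-metric;
\item[(ii)] $\ind^{\bZ/k}(M)=0$;
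\item[(iii)] $\alpha(\beta M)=0$ in $KO_{n-1}$.
\end{enumerate}
\end{thmA}

\begin{proof}[Outline]
Up to bordism and $\HP^2$-bundles, condition (iii) lets us extend the action on
the boundary to a free circle action. The circle case then disposes of
everything except one integer, the index $\alpha^c$. A branched cover of a
projective bundle shows that this integer is invisible to $\bZ/k$.
\end{proof}

\begin{remark}\label{rem:modk}
The equivalence of (i) and (ii) is \cite[Theorem A]{BR}, with the index
described in the introduction there. In \cite[\S2]{BR} the index is given a
further component, the mod $k$ index in $KO_n(\mathrm{pt};\bZ/k)$. Our theorem
contains the sufficiency statement for that version too. We do not prove that
the further component must vanish, because this is false: see Example
\ref{ex:bott}.
\end{remark}

\subsubsection{The case $P=S^1$}
Let $\p M$ be connected. The action is of \emph{even type} if it lifts to the
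spin structure. Then $\beta M$ is spin, and $M_\Sigma$ is spin$^c$ with
determinant line bundle dual to $\beta M$. Otherwise it is of \emph{odd type}.
Then the spin structure on an orbit bounds, so $M_\Sigma$ is spin, and we give
it the trivial determinant.

If $g$ is a psc-metric on $\beta M$, then $g_\varepsilon$ is a psc-metric for
small $\varepsilon$. The \emph{relative index} of $g$ is the index in $KO_n$ of
the Dirac operator on $M$ with a cylindrical end modeled on $g_\varepsilon$.

\begin{thmB}
Let $M^n$, $n\ge7$, be a spin manifold with fibered $S^1$-singularities, with
$M$ and $\p M$ simply connected. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ admits a conical psc-metric;
\item[(ii)] $M$ admits a cylindrical psc-metric;
\item[(iii)] $\alpha^c(M_\Sigma)=0$, $\alpha(\beta M)=0$ if $\beta M$ is spin,
and some psc-metric on $\beta M$ has vanishing relative index;
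\item[(iv)] $\alpha^c(M_\Sigma)=0$ in the even case, and $\alpha(M_\Sigma)=0$
in the odd case.
\end{enumerate}
\end{thmB}

The equivalence of (i) and (iii) is \cite[Theorem B]{BR}, with the indices as
spelled out in \cite[\S3.5]{BR}. It was conjectured in \cite[\S3.4]{BR} that
(ii) is strictly weaker than (i); this turns out not to be so. The main step in
the proof is the following result, which is \cite[Theorem 5.1]{BR}. The
transfers $\TC$ and $\THH$ form $\CP^2$- and $\HP^2$-bundles over spin$^c$
manifolds, and are recalled in Section \ref{sec:CP2}.

\begin{thmC}
We have $\ker\alpha^c=\im\TC+\im\THH$. More precisely, every class in
$\ker\alpha^c$ is the sum of a class in $\im\THH$ and the class of
$\bigl(\bP(\bC^2\oplus\cL^{-1}),\cO(1)\bigr)$, where $\cL$ is the determinant
of some closed spin$^c$ manifold $Y$.
\end{thmC}

\begin{proof}[Outline]
Two generic sections of the determinant define a pencil. Blowing up its base
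locus $Y$ changes the bordism class by the stated $\CP^2$-bundle, and afterwards
the determinant is pulled back from $\CP^1$. Such manifolds are governed by the
spin bordism of $\CP^2$. Its $ko$-homology is cyclic in each degree, so Stolz's
theorem applies at once.
\end{proof}

\subsection{Earlier work}
In \cite{BR}, Theorem C is proved with Milnor numbers and binomial congruences
at odd primes, and with the bottom-cell method of Hopkins and Hovey \cite{HH} at
the prime $2$. Granath \cite{Gr} treats the prime $2$ with the Adams spectral
sequence. The passage to Theorem B in \cite{BR} needs surgery and bordism
theorems for a twisted scalar curvature. Theorem A is approached there through
groupoid $C^*$-algebras and the analysis of $ko_*(B\bZ/k)$ in \cite{BGS}; for
$k=2$ see also \cite{BR2}. We use none of these tools, and no result of
\cite{BR}. Like \cite{BR}, we do rely on the surgery theorem and on Stolz's
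work, which are stated in \S\ref{sec:quoted}.

Several ideas below are borrowed. Lemma \ref{lem:pencil} is the spin$^c$ form of
the splitting that Conner and Floyd used for $c_1$-spherical bordism \cite{CF};
see also \cite{Sg,CP}. Lemma \ref{lem:spherical} is essentially the homotopy
theory behind the case of $\eta$-singularities in \cite{Bo}. Lemma
\ref{lem:dictionary} is the familiar description of spin$^c$ bordism by
characteristic submanifolds; see for instance \cite{DYY}. The conformal factor
in Lemma \ref{lem:normal} is B\'erard-Bergery's \cite{BB}. Lens spaces with
varying weights, and bundles of them over $S^2$, were used in \cite{BGS}. Our
contribution is to see that the Conner--Floyd splitting does the work of the
computations above, and to deduce the cyclic case from the circle case.

\subsection{Plan of the paper}
Section \ref{sec:bordism} reduces both existence problems to bordism. Theorem B
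is proved in Section \ref{sec:S1} and Theorem A in Section \ref{sec:Zk}. Both
depend on Theorem C, whose proof in Section \ref{sec:CP2} uses only
\S\ref{sec:quoted}.

\section{Bordism and surgery}\label{sec:bordism}

\subsection{Background}\label{sec:quoted}
The first result we quote is the bordism form of the surgery theorem
\cite{GL,Ga}; see \cite{EF} for a full account.

\begin{theorem}\label{thm:surgery}
Let $K$ be a point or $BP$, and let $Z$ be a spin bordism over $K$ from $N'$ to
$N$. Suppose that $\dim N\ge5$, that $N\to K$ is $2$-connected, and that $N'$
has a psc-metric $h$.
\begin{enumerate}
\item[(a)] If $N$ and $N'$ are closed, then $h$ extends to a psc-metric on $Z$
after surgeries over $K$ in the interior of $Z$.
\item[(b)] If $Z$ is a bordism relative to $\p N=\p N'$, then $N$ has a
psc-metric that agrees with $h$ on the boundary.
\end{enumerate}
\end{theorem}

Indeed, interior surgeries make $(Z,N)$ $2$-connected, and then $Z$ is the trace
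of surgeries of codimension at least three on $N'$. We also use that a closed
simply connected manifold of dimension at least $5$ has a psc-metric if it is
not spin \cite{GL}, or if it is spin with $\alpha=0$ \cite{St1}.

An \emph{$\HP^2$-bundle} will always have structure group $\PSp(3)$. Passing to
total spaces defines Stolz's transfer
$\MSpin_{n-8}(X\wedge B\PSp(3)_+)\to\MSpin_n(X)$. We write
$\alpha\co\MSpin\to\ko$ for the orientation.

\begin{theorem}\label{thm:stolz}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite{ABP}, \cite[Theorem B]{St2})} Localize at $2$. Then
$\alpha\co\MSpin\to\ko$ has a section, and for every space or spectrum $X$ the
kernel of $\alpha_*\co\MSpin_n(X)\to\ko_n(X)$ is the image of Stolz's transfer.
\item[(b)] \textup{(\cite[\S4]{KS})} If $N$ is a closed spin manifold with
$\Ahat(N)=0$, then for some $i$ the class $2^i[N]$ is represented by an
$\HP^2$-bundle over a spin manifold.
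\item[(c)] \textup{(Wood; see \cite{BG})} $\widetilde{ko}_{n+2}(\CP^2)\cong
ku_n$, which is $\bZ$ for even $n\ge0$ and zero otherwise.
\end{enumerate}
\end{theorem}

In (a), the statement for spectra follows from that for spaces, since kernel and
image both commute with suspensions and direct limits.

\subsection{Metrics on circle bundles}
Let $P=S^1$ in this subsection. We write $\kappa$ for scalar curvature and
$\Delta=\operatorname{div}\operatorname{grad}$. For a positive function $f$ on
the base of a circle bundle, O'Neill's formulas give
\begin{equation}\label{eq:oneill}
\kappa(p^*g+f^2\theta^2)=\kappa(g)-2\,\frac{\Delta f}{f}
-\frac{f^2}{4}\,|d\theta|^2 .
\end{equation}
In particular, the scalar curvature of the cap \eqref{eq:cap} is
\begin{equation}\label{eq:capcurv}
\kappa(g)-2f''/f-\tfrac14f^2|d\theta|^2\ \ge\ \kappa(g_\varepsilon)-2f''/f
\qquad\text{if } f\le\varepsilon .
\end{equation}
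Taking $f$ concave, we see that every psc-metric of the form $g_\varepsilon$
extends to a psc-metric on the cap, with $f(r)=r$ near $0$.

\begin{lemma}\label{lem:normal}
Suppose that $M$ has a cylindrical psc-metric and that $m=\dim\beta M\ge2$.
Then there are a psc-metric $g$ on $\beta M$ and a connection $\theta$ such that
$g_\varepsilon$ extends to a psc-metric on $M$ for all small $\varepsilon$. In
particular, $M$ has a conical psc-metric.
\end{lemma}

\begin{proof}
Write the boundary metric as $p^*h+e^{2u}\theta^2$. By \eqref{eq:oneill}, its
scalar curvature stays positive when the fibers are shrunk by a constant factor,
and $\kappa(h)-2\Delta u-2|du|^2>0$. Consider the metrics
\[
p^*(e^{2\mu u}h)+\varepsilon^2e^{2\nu u}\theta^2,
\qquad \mu,\nu\ge0,\quad (m-1)\mu+\nu=1 .
\]
By \eqref{eq:oneill} and the formula for a conformal change, their scalar
curvature is
\[
e^{-2\mu u}\bigl(\kappa(h)-2\Delta u-q\,|du|^2\bigr)+O(\varepsilon^2),
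\qquad q=(m-1)(m-2)\mu^2+2(m-2)\mu\nu+2\nu^2 .
\]
Since $q\le2((m-1)\mu+\nu)^2=2$, this is positive for small $\varepsilon$. The
endpoint $\nu=0$ is $g_\varepsilon$ for the psc-metric $g=e^{2u/(m-1)}h$. So the
boundary metric is isotopic to $g_\varepsilon$ through psc-metrics. We run the
isotopy slowly along a collar \cite[Lemma 3]{GL}.
\end{proof}

\subsection{The bordism theorem}
By a \emph{$P$-manifold} we mean a spin manifold with fibered $P$-singularities,
together with a lift of the action to the spin structure of $\p M$. Such a lift
amounts to a spin structure on $\beta M$ inducing the one on $\p M$. A bordism
from $M'$ to $M$ is a compact spin manifold with boundary
$M\cup\widetilde Z\cup-M'$, where $\widetilde Z$ is a principal $P$-bundle over a
spin bordism $Z$ from $\beta M'$ to $\beta M$, with the induced spin structure.
Let $\Omega^P_n$ be the bordism group. Let $\Omega_n^{P,+}$ be the subgroup of
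classes that have a representative with a cylindrical psc-metric.

\begin{example}\label{ex:psc}
The following $P$-manifolds have cylindrical psc-metrics.
\begin{enumerate}
\item[(a)] The disk bundle of a hermitian vector bundle of rank at least $2$
over a closed manifold, where $P$ acts by unitary bundle automorphisms. Use an
invariant connection and small torpedo metrics on the fibers.
\item[(b)] An $\HP^2$-bundle over a $P$-manifold $N$, classified by a map
$N_\Sigma\to B\PSp(3)$. Use a connection that is pulled back from $\beta N$ near
the boundary, and shrink the fibers.
\item[(c)] The product of a closed spin manifold with a $P$-manifold that has a
cylindrical psc-metric. Shrink the second factor.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:bordism}
Let $M^n$ be a $P$-manifold with $M$ and $\p M$ simply connected and
$\dim\beta M\ge5$. If $[M]\in\Omega_n^{P,+}$, then $M$ has a cylindrical
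psc-metric.
\end{theorem}

\begin{proof}
Choose a bordism as above from a representative $M'$ with a cylindrical
psc-metric. Then $M'\cup\widetilde Z$ is spin bordant to $M$ relative to $\p M$.
The manifold $\beta M'$ has a psc-metric: the quotient metric if $P$ is finite,
and the one from Lemma \ref{lem:normal} if $P=S^1$. The map $\beta M\to BP$ is
$2$-connected, since its homotopy fiber is $\p M$. By Theorem
\ref{thm:surgery}(a), the metric extends over $Z$ after surgeries over $BP$.
These surgeries change $\widetilde Z$ only by a spin bordism relative to its
boundary.

Now lift the metric to $\widetilde Z$. If $P=S^1$, we do so by extending the
connection $\theta$ over $Z$ and taking the fibers short. This gives a
psc-metric on $M'\cup\widetilde Z$ which is invariant on the boundary. Theorem
\ref{thm:surgery}(b) carries it over to $M$.
\end{proof}

\section{\texorpdfstring{The case $P=S^1$}{The case P=S1}}\label{sec:S1}

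\subsection{Bordism theory}
Recall that a spin$^c$ structure on $X$ with determinant $\cL$ is equivalent to
a spin structure on $TX\oplus\cL$. Recall also that $\cL\oplus\cL$ has a natural
spin structure, since the diagonal $U(1)\to SO(4)$ lifts to $\mathrm{Spin}(4)$.

\begin{lemma}\label{lem:dictionary}
The assignment $M\mapsto M_\Sigma$ is an isomorphism
$\Omega_n^{S^1}\cong\Omega_n^{\spinc}$.
\end{lemma}

\begin{proof}
Let $X$ be spin$^c$, and let $s$ be a transverse section of its determinant
$\cL$, with zero set $B$. The normal bundle of $B$ is $L=\cL|_B$. Let $M$ be the
complement of an open tubular neighborhood of $B$. Since $s$ trivializes
$\cL|_M$, the manifold $M$ is spin. Since $TX\oplus\cL$ restricts to
$TB\oplus L\oplus L$, so is $B$. Over $\p M=S(L)$ both copies of $L$ are
trivialized by the tautological section, so the spin structure of $\p M$ is
induced from $B$. Thus $M$ is an $S^1$-manifold with $M_\Sigma=X$.

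Conversely, let $M$ be an $S^1$-manifold. Extend $p^*L$ from the cap to a bundle
$\cL$ on $M_\Sigma$ by means of the tautological section. By the same
computation, the spin structures of $M$ and $\beta M$ glue to one on
$TM_\Sigma\oplus\cL$. Both constructions apply to bordisms, and transverse
sections extend over bordisms.
\end{proof}

From now on we identify these two groups.

\begin{proposition}\label{prop:kernel}
The kernel of $\alpha^c$ is contained in $\Omega_n^{S^1,+}$.
\end{proposition}

\begin{proof}
We check the two kinds of classes in Theorem C. On $\bP(\bC^2\oplus\cL^{-1})$,
the first coordinate of $\bC^2$ is a transverse section of $\cO(1)$. The
corresponding $S^1$-manifold is $D(\bC\oplus\cL^{-1})$, with the circle acting
on the boundary by scalars. This is Example \ref{ex:psc}(a). On an
$\HP^2$-bundle we use a section pulled back from the base, and obtain Example
\ref{ex:psc}(b).
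\end{proof}

\subsection{Obstruction theory}
The next statement goes back to \cite{Bo,BR}. On a small round cap, the leading
terms of the scalar curvature and of the curvature of the determinant cancel in
the Lichnerowicz formula. So the connection has to be chosen with some care.

\begin{proposition}\label{prop:obstr}
If an $S^1$-manifold $M$ of dimension at least $4$ has a cylindrical psc-metric,
then $\alpha^c(M_\Sigma)=0$.
\end{proposition}

\begin{proof}
Take $g$ and $\theta$ from Lemma \ref{lem:normal}. Let $\kappa_0>0$ be a lower
bound for $\kappa(g_\varepsilon)$, valid for all small $\varepsilon$. Let $c$ be
twice the maximal norm of Clifford multiplication by $d\theta$, which does not
depend on $\varepsilon$. Fix $0<\delta<1$ with $(2+2c)\delta<\kappa_0$.

Choose a smooth function $\varphi$ that equals $\sin$ near $0$, has
$\varphi''<0$ on $(0,2)$, and equals $1$ on $[2,\infty)$. Give the cap the
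metric \eqref{eq:cap} with $f(r)=\varepsilon\varphi(r/\varepsilon)$. Make the
cap long enough to carry a function $\psi(r)\in[0,1]$ with
$|\psi'|\le\varepsilon$, equal to $1$ for $r\le2\varepsilon$ and to $0$ near
$\p M$. Put
\[
\chi=(1-\delta)f'+\delta\psi .
\]
Away from $\beta M$ the determinant is trivialized by its tautological section,
and we give it the connection form $i\chi\theta$. This connection extends
smoothly over $\beta M$, because $\chi$ is even near $0$ and $\chi(0)=1$. It
extends as the trivial connection over $M$.

By \cite[Theorem D.12]{LM}, the square of the Dirac operator is
$\nabla^*\nabla+\frac14R$, where $R$ is the scalar curvature plus twice Clifford
multiplication by the curvature form of the determinant. On $M$ we have $R>0$.
On the cap the curvature form is $i(\chi'\,dr\wedge\theta+\chi\,d\theta)$, and
\eqref{eq:capcurv} gives
\[
R\ \ge\ \kappa_0-2\frac{f''}{f}-2\frac{|\chi'|}{f}-c\chi
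\ \ge\ \kappa_0-(2+c)\delta-cf'-2\delta\frac{f''}{f}.
\]
Where $f'\le\delta$, the right side is positive by the choice of $\delta$. Where
$f'\ge\delta$, the function $-f''/f$ is at least a positive constant times
$\varepsilon^{-2}$, so the right side is positive once $\varepsilon$ is small.
Hence the Dirac operator is invertible.
\end{proof}

\subsection{Proof of Theorem B}
Conditions (i) and (ii) are equivalent by Lemma \ref{lem:normal}. Suppose they
hold. The same lemma provides a psc-metric on $\beta M$ for which
$g_\varepsilon$ extends to a psc-metric on $M$. So its relative index vanishes,
as does $\alpha(\beta M)$ when it is defined. We have $\alpha^c(M_\Sigma)=0$ by
Proposition \ref{prop:obstr} in the even case, and because $M_\Sigma$ is a spin
manifold with a psc-metric in the odd case. This proves (iii).

In the even case (iii) contains (iv). In the odd case the cap is spin and
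$g_\varepsilon$ extends to a psc-metric on it. By additivity of the index
\cite{GL2,Bu}, the relative index is then $\alpha(M_\Sigma)$. So (iii) implies
(iv).

Finally, assume (iv). In the even case (ii) follows from Proposition
\ref{prop:kernel} and Theorem \ref{thm:bordism}. In the odd case the cap is
spin, so $w_2(\beta M)=c_1(L)\bmod2$. Since $\p M$ is simply connected,
$\beta M$ is simply connected and $c_1(L)\co\pi_2(\beta M)\to\bZ$ is onto. Thus
$\beta M$ is not spin, and it has a psc-metric $g$ by \cite{GL}. Extend
$g_\varepsilon$ to a psc-metric on the cap. The simply connected spin manifold
$M_\Sigma$ has a psc-metric by \cite{St1}. Now $M$ is spin bordant, relative to
its boundary, to the disjoint union of $M_\Sigma$ and the reversed cap. Theorem
\ref{thm:surgery}(b) gives (ii). \qed

\section{\texorpdfstring{The case $P=\bZ/k$}{The case P=Z/k}}\label{sec:Zk}

\subsection{Bordism theory}
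Put $G=\bZ/k\subset S^1$, and let $\mathsf C$ be the cofiber of the stable
transfer $BG_+\to S^0$. By the Pontryagin--Thom construction, an element of
$\MSpin_n(\mathsf C)$ is given by a closed spin $(n-1)$-manifold over $BG$ and a
spin null-bordism of its $G$-cover. In other words,
\[
\Omega_n^G=\MSpin_n(\mathsf C),
\]
and $M\mapsto\beta M$ is induced by $\mathsf C\to\Sigma BG_+$. In the same way,
$\MSpin_*(\mathsf C\wedge B\PSp(3)_+)$ is the bordism group of $G$-manifolds $N$
with a map $N_\Sigma\to B\PSp(3)$. So the image of Stolz's transfer in
$\Omega_n^G$ is represented by the bundles of Example \ref{ex:psc}(b). The map
$BG_+\to S^0$ is an equivalence after inverting $k$, so every element of
$\Omega_n^G$ is killed by a power of $k$.

Restricting circle actions to $G$ defines a homomorphism
\[
\res\co\Omega_n^{S^1}\to\Omega_n^G,
\]
which carries $\Omega_n^{S^1,+}$ into $\Omega_n^{G,+}$. To describe its image,
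let $\Theta_*$ be the bordism group of pairs $(Z,\cL)$, where $\cL$ is a complex
line bundle and $TZ\oplus\cL^{k}$ has a spin structure. For a $G$-manifold $M$,
the bundle $L^k$ has a canonical unit section $s$, whose $k$-th roots in $L$
form $\p M$. So $M\mapsto(\beta M,L)$ defines a homomorphism
$\lambda\co\Omega_n^G\to\Theta_{n-1}$.

\begin{lemma}\label{lem:gysin}
We have $\ker\lambda\subset\im\res$.
\end{lemma}

\begin{proof}
Let $(\beta M,L)$ be the boundary of $(Z,\cL)$. Extend $s$ to a transverse
section of $\cL^k$, with zero set $Y$, and let $Z_0$ be the complement of an
open tubular neighborhood of $Y$. As in Lemma \ref{lem:dictionary}, $Z_0$ and
$Y$ are spin, and the spin structure on $S(\cL^k|_Y)\subset\p Z_0$ is induced
from $Y$. The $k$-th roots of $s/|s|$ form a $G$-cover $\widetilde Z_0$ of
$Z_0$, with boundary $\p M\sqcup S(\cL|_Y)$. Hence $M'=M\cup\widetilde Z_0$ is
an $S^1$-manifold with boundary $S(\cL|_Y)$. The product $M'\times[0,1]$ is a
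bordism of $G$-manifolds between $M$ and $M'$.
\end{proof}

\subsection{Branched covers}
We show next that all restricted classes lie in $\Omega_n^{G,+}$. Put
$z_c=2\sinh(cx/2)$ and $z=z_1$. Let $R_j(a,b)$ be the coefficient of $z^{2j}$ in
$z_{ab}/z_a$, expanded as a power series in $z$. It is a polynomial in $a$ and
$b$ with rational coefficients. We write $\bC_c$ for the representation of $S^1$
of weight $c$.

\begin{lemma}\label{lem:cover}
Let $n\in\{4,6,8,10\}$ and $j=\lfloor n/4\rfloor$. Let $a,b$ be positive odd
integers with $ab\equiv1\pmod k$. Then there is a class $y\in\Omega_n^{S^1}$
with $\res y\in\Omega_n^{G,+}$ and $\alpha^c(y)=\pm R_j(a,b)$.
\end{lemma}

\begin{proof}
If $n=4j$, let $\xi$ be $\bC^{2j-1}$ over a point. If $n=4j+2$, let $\xi$ be
$\cO(2)\oplus\bC^{2j-2}$ over $\CP^1$. Let $Q=\bP(\xi\oplus\bC^2)$, with
homogeneous coordinates $(v,u_0,u_1)$ and hyperplane bundle $H$. Choose a smooth
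section $q$ of $H^{ab}$ which is transverse to zero both on $Q$ and on
$\{u_0=0\}$. The $b$-fold branched cover
\[
X=\{w\in H^a: w^b=q\}
\]
of $Q$ is a closed $n$-manifold.

We first exhibit $X$ as $M_\Sigma$. Let $S$ be the sphere bundle of
$\xi\oplus\bC^3$, with coordinates $(v,u_0,u_1,w)$, and let $S^1$ act with
weights $(1,1,1,a)$. Regard $q$ as a homogeneous function of $(v,u_0,u_1)$ of
degree $ab$. Then $F=w^b-q$ is an equivariant map $S\to\bC_{ab}$. It has no
zeros on the locus $v=u_0=u_1=0$, so we may smooth it there. Off this locus the
action is free and its quotient is the total space of $H^a$. Hence
$F^{-1}(0)/S^1=X$. The hemisphere bundle
\[
A=\{u_0\in\bR_{\ge0}\}\cong D(\xi\oplus\bC_1\oplus\bC_a)
\]
has boundary $\{u_0=0\}$, and meets every other orbit exactly once. So
$M=A\cap F^{-1}(0)$ has a free circle action on its boundary, $M_\Sigma=X$, and
$\beta M$ is dual to $H$.

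The manifold $A$ is spin because $c_1(\xi)$ is even. The linear circle action on
$TA\oplus\bC_{ab}$ lifts to the spin structure, because the sum $2j+a+ab$ of the
weights along the zero section is even. Consequently the zero set of any
transverse map $A\to\bC_{ab}$ that is equivariant on $\p A$ inherits a spin
structure and a lift of the action on its boundary. This holds equally for $G$,
and for maps defined on $A\times[0,1]$. In particular $M$ is an $S^1$-manifold.
Put $y=[M]$.

The group $G$ acts freely on $\p A$, and $\bC_{ab}=\bC_1$ as representations of
$G$. So $F$ and the coordinate $u_1$ are two maps $A\to\bC_1$ that are
$G$-equivariant on $\p A$. Join them by the linear homotopy, and perturb it to
be transverse to zero, equivariantly on $\p A\times[0,1]$. Its zero set is a
bordism of $G$-manifolds from $M$ to $u_1^{-1}(0)=D(\xi\oplus\bC_a)$. By Example
\ref{ex:psc}(a), $\res y\in\Omega_n^{G,+}$.

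It remains to compute the index. Put $x=c_1(H)$. The map $X\to Q$ has degree
$b$, and $TX\oplus H^{ab}\cong TQ\oplus H^a$ over $X$. Therefore
\[
\pm\alpha^c(y)=\bigl\langle\Ahat(Q)\,e^{x/2}\,z_{ab}/z_a,\,[Q]\bigr\rangle
=\Res_{x=0}\ e^{x/2}\,\frac{z_{ab}}{z_a}\,\Phi(x)\,dx .
\]
Here $\Phi=z^{-2j-1}$ if $Q=\CP^{2j}$. Over $\CP^1$, $\Phi$ is the coefficient of
the generator $h\in H^2(\CP^1)$ in $z^{-2j}/(2\sinh(x/2+h))$, that is,
$\Phi=-2\cosh(x/2)\,z^{-2j-2}$. Only the odd part of the integrand contributes
to the residue. So we may replace $e^{x/2}$ by $\cosh(x/2)$ in the first case
and by $\sinh(x/2)=z/2$ in the second. Since $dz=\cosh(x/2)\,dx$, both residues
equal $\pm R_j(a,b)$.
\end{proof}

\begin{proposition}\label{prop:res}
For $n\ge4$, we have $\im\res\subset\Omega_n^{G,+}$.
\end{proposition}

\begin{proof}
For odd $n$ this follows from Proposition \ref{prop:kernel}. Let $n$ be even.
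From $z_3/z=3+z^2$ and $z_5/z=5+5z^2+z^4$ we find
\[
R_1(3,\tfrac13)=-\tfrac19,\quad R_2(3,\tfrac13)=\tfrac1{27},\qquad
R_1(5,\tfrac15)=-\tfrac15,\quad R_2(5,\tfrac15)=\tfrac4{25}.
\]
By the Chinese remainder theorem, choose positive integers $(a,b)$ that are
$\ell$-adically close to $(3,\frac13)$ for each prime $\ell\ne3$ dividing $2k$,
and $3$-adically close to $(5,\frac15)$. Then $a$ and $b$ are odd and
$ab\equiv1\pmod k$. By continuity, $R_1(a,b)$ and $R_2(a,b)$ are $\ell$-adic
units for every prime $\ell\mid k$.

Multiply a class from Lemma \ref{lem:cover} by a power of a Bott manifold, that
is, a closed spin $8$-manifold with $\Ahat=1$. By Example \ref{ex:psc}(c), we
obtain $y_0\in\Omega_n^{S^1}$ with $\res y_0\in\Omega_n^{G,+}$ and with
$d=\alpha^c(y_0)$ prime to $k$. For any $y\in\Omega_n^{S^1}$, the class
$d\,y-\alpha^c(y)\,y_0$ lies in $\ker\alpha^c$. Hence
$d\cdot\res y\in\Omega_n^{G,+}$ by Proposition \ref{prop:kernel}. The order of
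$\res y$ is prime to $d$, so $\res y\in\Omega_n^{G,+}$.
\end{proof}

\subsection{Proof of Theorem A}
A psc-metric on $M$ induces one on $\beta M$, so (i) implies (ii) by Rosenberg's
vanishing theorem \cite{Ro}. The component of $\ind^{\bZ/k}(M)$ at the trivial
representation is $\alpha(\beta M)$, so (ii) implies (iii). By Theorem
\ref{thm:bordism}, it remains to show that a class $\zeta\in\Omega_n^G$ with
$\alpha(\beta\zeta)=0$ lies in $\Omega_n^{G,+}$. The odd and $2$-primary parts
of $\zeta$ are multiples of $\zeta$, so we may treat them separately.

Suppose that $\zeta$ has odd order. The group $\Theta_*$ is, up to a shift, the
reduced spin bordism of a Thom space with only even cells. As
$\Omega^{\spin}_*[\frac12]$ is torsion-free and concentrated in even degrees,
$\Theta_*$ has no odd torsion. So $\lambda(\zeta)=0$, and Lemma \ref{lem:gysin}
and Proposition \ref{prop:res} apply.

Now let $k$ be even and $\zeta$ be $2$-primary, and localize at $2$. Let
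$\sigma$ be a section of $\alpha\co\MSpin\to\ko$, and put
$\zeta_0=\sigma_*\alpha_*\zeta$. By Theorem \ref{thm:stolz}(a) for
$X=\mathsf C$, the class $\zeta-\zeta_0$ is represented by an $\HP^2$-bundle and
lies in $\Omega_n^{G,+}$. So it suffices to treat $\zeta_0$. The homomorphism
\[
\gamma\co\Omega_n^G\to\Omega^{\spin}_{n-1}(\CP^\infty),\qquad
M\mapsto(\beta M,L),
\]
is induced by $\mathsf C\to\Sigma BG_+\to\Sigma\CP^\infty_+$. Hence
$\gamma(\zeta_0)=\sigma_*\alpha_*\gamma(\zeta)$. Now $\alpha_*\gamma(\zeta)$ is
a torsion element of $ko_{n-1}\oplus\widetilde{ko}_{n-1}(\CP^\infty)$, and its
first component is $\alpha(\beta\zeta)=0$. The second summand is torsion-free.
This follows by induction from Theorem \ref{thm:stolz}(c), since
$\CP^{2i}/\CP^{2i-2}$ is stably $\Sigma^{4i-4}\CP^2$. Thus $\gamma(\zeta_0)=0$.

The square root $\cL^{k/2}$ gives $\cL^k$ a spin structure, and so identifies
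$\Theta_*$ with $\Omega_*^{\spin}(\CP^\infty)$. Over $BG$, this spin structure
differs from the one given by $s$ by a class in $H^1(BG;\bZ/2)$. Changing the
spin structure of $\beta M$ by this class defines an involution $\tau$ of
$\Omega_n^G$ with $\lambda\tau=\gamma$. Therefore
$\tau\zeta_0\in\Omega_n^{G,+}$, by Lemma \ref{lem:gysin} and Proposition
\ref{prop:res}. Since $\tau$ changes neither $M$ nor the action, it preserves
$\Omega_n^{G,+}$. So $\zeta_0\in\Omega_n^{G,+}$. \qed

\begin{example}\label{ex:bott}
Let $k\ge2$. Remove an open disk from a simply connected Bott manifold $J$, and
let $\bZ/k$ act on the boundary $S^7$ by scalars. The resulting manifold $M$
admits a psc-metric by Theorem A, because $KO_7=0$. So does $D^8$, and
$[J]=[M]\pm[D^8]$ in $\Omega_8^G$. Hence no homomorphism $\Omega^G_8\to\bZ/k$
that equals $\Ahat\bmod k$ on closed manifolds can be an obstruction to
psc-metrics. This justifies Remark \ref{rem:modk}.
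\end{example}

\section{\texorpdfstring{Pencils and $\CP^2$-bundles}{Pencils and CP2-bundles}}
\label{sec:CP2}

Let $B$ be a closed spin$^c$ manifold with determinant $L_B$, and let $V\to B$
be a complex vector bundle of rank $3$. On the bundle of lines
$\pi\co\bP(V)\to B$, combine the spin$^c$ structure of $B$ with that of the
complex vertical tangent bundle, and twist by $\cO(-1)$. The determinant is
$\cO(1)\otimes\pi^*(L_B\otimes\det V)$. This defines
\[
\TC\co\Omega^{\spinc}_{n-4}(BU(3))\to\Omega_n^{\spinc}.
\]
Stolz's transfer, with the determinant pulled back from the base, defines
\[
\THH\co\Omega^{\spinc}_{n-8}(B\PSp(3))\to\Omega_n^{\spinc}.
\]
Both images lie in $\ker\alpha^c$. For $\TC$, the index is that of $B$ with
coefficients in $\pi_!\cO(-1)$, and this is zero because
$H^*(\CP^2;\cO(-1))=0$. For $\THH$, shrink the fibers and use the Lichnerowicz
formula; the curvature of the determinant stays bounded.

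Call a spin$^c$ manifold \emph{spherical} if its determinant is the pullback of
$\cO(1)$ under a map to $\CP^1$.

\begin{lemma}\label{lem:pencil}
Let $X$ be a closed spin$^c$ manifold with determinant $\cL$. Then there are a
spin$^c$ manifold $Y\subset X$ with determinant $\cL|_Y$ and a spherical
manifold $X'$ such that
\[
[X]=\TC(Y,\bC^2\oplus\cL^{-1})+[X'].
\]
\end{lemma}

\begin{proof}
Let $Y$ be the zero set of a transverse section $(s_1,s_2)$ of $\cL\oplus\cL$.
Its normal bundle is $\cL\oplus\cL$, and we may assume that $(s_1,s_2)$ is the
tautological section on a tubular neighborhood $U$. There is a unique spin$^c$
structure on $Y$ which, combined with that of the complex normal bundle and
twisted by $\cL^{-1}$, gives the structure of $X$ along $Y$. Its determinant is
$\cL|_Y$.

The manifold $E=\bP(\bC^2\oplus\cL^{-1})$ over $Y$ has determinant $\cO(1)$, and
the two coordinates of $\bC^2$ are sections of it. Their common zero set is
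$\bP(\cL^{-1})=Y$. The chart $E\smallsetminus\bP(\bC^2)$ is the total space of
$\cL\oplus\cL$. On this chart $\cO(1)$ is the pullback of $\cL$, and the two
coordinates form the tautological section. By the definition of $\TC$, the
spin$^c$ structure of $E$ along $Y$ agrees with that of $X$. So $E$ also
contains a copy of $U$, with the same spin$^c$ structure and the same pair of
sections. Put
\[
X'=(X\smallsetminus\operatorname{int}U)\cup_{\p U}
-(E\smallsetminus\operatorname{int}U).
\]
Gluing $X\times[0,1]$ to $-E\times[0,1]$ along $U\times\{1\}$ shows that
$[X']=[X]-[E]$. The determinant of $X'$ has two sections with no common zero, so
it is pulled back from $\CP^1$.
\end{proof}

\begin{lemma}\label{lem:spherical}
If $X^n$ is spherical and $\alpha^c(X)=0$, then $[X]\in\im\THH$.
\end{lemma}

\begin{proof}
Taking the transverse preimage of $\CP^1$, with the pullback of $\cO(1)$ as its
determinant, defines
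\[
\rho\co\widetilde\Omega^{\spin}_{n+2}(\CP^2)\to\Omega_n^{\spinc}.
\]
This map takes $\HP^2$-bundles to $\HP^2$-bundles. Every spherical manifold $X$
is in its image. Indeed, if $\cL$ is the determinant, then $S(\cL\oplus\bR)$ is a
spin boundary which maps to $\CP^2$, the Thom space of $\cO(1)\to\CP^1$. This
gives a class $\nu$ with $\rho(\nu)=[X]$.

We claim that $\alpha_*\nu=0$ in $\widetilde{ko}_{n+2}(\CP^2)$. For odd $n$ the
group vanishes. For even $n$ and a spin manifold $F\co N\to\CP^2$, the index
theorem gives
\[
\alpha^c\rho[N,F]=\bigl\langle\Ahat(N)\,(\operatorname{ch}F^*\cO(1)-1),\,[N]
\bigr\rangle .
\]
This is the pairing of a $K$-theory class with the $K$-homology class of $N$. So
$\alpha^c\rho$ factors through a homomorphism
$\bZ\cong\widetilde{ko}_{n+2}(\CP^2)\to\bZ$. That homomorphism is nonzero,
because the spherical manifolds $K^i$ and $K^i\times(\CP^1,\cO(2))$, where $K$
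is a K3 surface, have index $\pm2^i$. Hence it is injective, which proves the
claim. By Theorem \ref{thm:stolz}(a), an odd multiple of $[X]$ lies in
$\im\THH$.

Next consider the exact sequence of the pair $(\CP^2,\CP^1)$,
\[
\Omega_n^{\spin}\to\widetilde\Omega^{\spin}_{n+2}(\CP^2)\to\Omega_{n-2}^{\spin}.
\]
The second map sends $\nu$ to a regular fiber $B$ of $X\to\CP^1$. It sends the
class of the spherical manifold $B\times(\CP^1,\cO(2))$ to $2[B]$. So there is a
closed spin manifold $A$ with
\[
2[X]=[A]+[B]\cdot[\CP^1,\cO(2)].
\]
Taking indices gives $\Ahat(A)+\Ahat(B)=0$. The dimensions of $A$ and $B$ differ
by two, so both genera vanish. By Theorem \ref{thm:stolz}(b),
$2^i[X]\in\im\THH$ for some $i$. Together with the previous paragraph, this
gives $[X]\in\im\THH$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $\alpha^c(X)=0$, and decompose $[X]$ as in Lemma \ref{lem:pencil}.
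Since $\alpha^c\circ\TC=0$, we have $\alpha^c(X')=0$. By Lemma
\ref{lem:spherical}, $[X']\in\im\THH$.
\end{proof}

\end{document}
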